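\documentclass[12pt,a4paper]{iopart}
\usepackage{iopams}
\usepackage{cite}
\newcommand{\eqref}[1]{(\ref{#1})}

\begin{document}

\title{Optimal size-independent convergence of the projection operator expansion for interacting spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The projection operator expansion of Semin and Petruccione represents the
evolution operator by formal series for its diagonal and non-diagonal parts.
We find the optimal guaranteed radius of convergence of these series for $N$
spins $1/2$ coupled by two-spin flips. The graph, the longitudinal fields and
the complex time-dependent couplings are arbitrary. Every cumulant is shown to
be bounded by the corresponding cumulant of free spin waves. As a result, the
series converge for $\tau<\pi/2$, where $\tau$ is the time integral of the
norm of the $2N\times2N$ matrix of absolute couplings, and every diagonal
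element has modulus at least $\cos^{N/2}\tau$. The radius, the lower bound and
our bounds on all even orders are attained. For the XY model the guaranteed
time exceeds the best previous one known to us by a factor of more than 31.
The same constant $\pi/2$ separates polynomial-time approximation of the
diagonal elements from \#P-hardness. With an additional Ising interaction of
comparable strength, the bound tends to $\pi/2$ as the coordination number
grows. The results are applied to a three-level system, the partition function
of an XY ring and a quench in the XXZ model.
\end{abstract}

\maketitle

\section{Introduction.}

Perturbation series for the evolution operator are among the few analytical
tools that apply to any time-dependent Hamiltonian. The Dyson series
\cite{DYSON} converges at all times and the Magnus series \cite{MAGNUS}
preserves unitarity, but the standard estimates for both involve the norm of
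the full Hamiltonian. For $N$ interacting spins this norm grows with $N$, so
that a fixed order is guaranteed to be accurate only for times of order $1/N$.

Semin and Petruccione \cite{SP} obtained a different series by applying the
time-convolutionless technique \cite{BP} with the projector onto diagonal
matrices. Their series expands the logarithms of the diagonal elements, which
suits many-body systems because these logarithms are extensive. They assumed
that the series exists and tested its second order on two examples. No
convergence criterion or error bound was given.

The diagonal elements are also known as Loschmidt amplitudes, and their zeros
give rise to dynamical quantum phase transitions \cite{HEYL}. Cluster
expansions exclude such zeros up to a time independent of $N$
\cite{WA,MM,HWW}. For two-spin terms of unit norm on a graph of large degree
$\Delta$, the best bound of this kind known to us is about $0.05/\Delta$,
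while approximation of the amplitudes is known to be hard from about
$1.9/\Delta$ \cite{MM}.

In this paper we determine the exact constant for Hamiltonians whose
non-diagonal part flips pairs of spins and whose diagonal part consists of
longitudinal fields. This class contains the XY model on any graph and both
examples of \cite{SP}. We write the cumulants as sums over space-time loops
and compare them with a fermionic determinant. The comparison reduces the
convergence problem for $2^N\times2^N$ matrices to a Riccati equation for an
$N\times N$ matrix. It shows that no system in the class reaches an orthogonal
state sooner than a single pair of spins with the same coupling norm.

Section 2 recalls the expansion and specifies the Hamiltonians. Section 3
derives the cumulant inequality \eqref{key} and the main result
\eqref{coef}--\eqref{main}. It then treats Ising interactions and the cost of
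the calculation, and compares the result with earlier work. Section 4 contains
three examples, and Section 5 concludes.

\section{Evolution operator.}

Let $H(t)=H_0(t)+zV(t)$ on the interval $[0,T]$, where $H_0$ is diagonal in a
basis $\{|x\rangle\}$ and $V$ has zero diagonal. The complex number $z$ is the
expansion parameter, and we put $\hbar=1$. Denote by $U_I$ the evolution
operator at time $T$ in the interaction picture with respect to $H_0$. The
main result of \cite{SP} is the factorisation
\begin{equation}\label{sp}
U_I=\Big([I-\Sigma(T)]^{-1}I\Big)\Big(\exp\Big[\int_0^T\mathcal{K}(s)ds\Big]I\Big),
\end{equation}
where $\Sigma$ and $\mathcal{K}$ are the superoperators of the
time-convolutionless technique. We need only the fact that the second factor
is, by construction, the diagonal part of $U_I$. With
$U_{yx}=\langle y|U_I|x\rangle$, the expansions of the exponent and of the
first factor are therefore the Taylor series in $z$ of
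\begin{equation}\label{series}
\ln U_{xx}=\sum_{n\ge2}c_n(x)z^n,\qquad W_{yx}=U_{yx}/U_{xx}.
\end{equation}
The elements $U_{yx}$ are entire functions of $z$. Hence the radius of
convergence of the first series is the distance to the nearest zero of
$U_{xx}$, and the second series converges at least in the same disc.

We consider $N$ spins $1/2$ in the $\sigma^z$ basis, with
\begin{equation}\label{ham}
\fl V=\sum_{u<v}\sum_{\alpha,\beta=\pm}J_{uv}^{\alpha\beta}(t)\sigma_u^\alpha\sigma_v^\beta,
\qquad
H_0=\sum_u\epsilon_u(t)n_u+\sum_{u<v}D_{uv}(t)n_un_v,
\end{equation}
where $n_u=\sigma_u^+\sigma_u^-$. The $J$ are complex, the $\epsilon$ and $D$
are real, and all are bounded and piecewise continuous. We set
$J_{vu}^{\beta\alpha}=J_{uv}^{\alpha\beta}$, $D_{vu}=D_{uv}$ and
$J_{uu}^{\alpha\beta}=D_{uu}=0$. Up to a constant, every Hermitian two-body
Hamiltonian that conserves the parity of the number of up spins has this form.
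So does every $N$-level Hamiltonian with a real diagonal, viewed as the sector
with one up spin.

The strength of $V$ is measured by a symmetric $2N\times2N$ matrix $M(t)$ and
its spectral norm,
\begin{equation}\label{tau}
M_{uv}^{\alpha\beta}(t)=|J_{uv}^{\alpha\beta}(t)|,\qquad
\tau=\int_0^T\|M(t)\|\,dt .
\end{equation}
For an XY coupling $J(\sigma_u^+\sigma_v^-+\mathrm{h.c.})$ on the bonds of a
$\Delta$-regular graph, $\tau=\Delta|J|T$ for every $N$.

Two simplifications will be used. First, conjugation by $\sigma_u^x$ on the up
spins of $x$ maps $|x\rangle$ to the state $|0\rangle$ with all spins down. It
permutes the indices of $M$, changes the signs of some $D_{uv}$ and modifies
the real fields. Thus it suffices to treat $x=0$. Second, in the interaction
picture the fields $\epsilon_u$ only multiply the couplings by phases. We
absorb these phases into $J$, which leaves $M$ unchanged.

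\section{Convergence of the projection operator expansion.}

We take $D=0$ until Section 3.4.

\subsection{Loop representation of the cumulants.}

An \emph{event} is an operator $\sigma_u^\alpha\sigma_v^\beta$, $u<v$,
together with a time $t$. It has two \emph{legs}, $(u,\alpha,t)$ and
$(v,\beta,t)$, called creation or annihilation legs according to their sign.
Integration with respect to $d\nu$ means summation over the operators and
integration over $t$ with the weight $-iJ_{uv}^{\alpha\beta}(t)$.

For a finite set $E$ of events at distinct times, let $m(E)$ be the
expectation value of their chronological product in $|0\rangle$. The cumulants
$\kappa$ are defined recursively by $m(E)=\sum\prod_B\kappa(B)$, where the sum
runs over the partitions of $E$ into blocks $B$. The Dyson series and the
exponential formula give
\begin{equation}\label{cum}
U_{00}=\sum_{n\ge0}\frac{z^n}{n!}\int m(E)\,d\nu^n,\qquad
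c_n=\frac1{n!}\int\kappa(E)\,d\nu^n .
\end{equation}

A \emph{segment} consists of a creation leg and a later annihilation leg on
the same site. Two segments \emph{overlap} if they lie on the same site and
their time intervals intersect. A \emph{pairing} of $E$ is a division of all
its legs into segments. Since each event has two legs, the segments and events
of a pairing form closed \emph{loops}. Let $L(E)$ be the number of pairings of
$E$ that consist of one loop, with overlaps allowed. By Wick's theorem, $L(E)$
is the cumulant that would result if the $\sigma_u^\pm$ were free boson
operators.

For spins, $m(E)=1$ if the legs on every site alternate in time as
$+,-,\dots,+,-$, and $m(E)=0$ otherwise. In other words, $m(E)$ counts the
pairings without overlaps.

We shall use the Mayer expansion of such hard-core sums twice. Fix a family of
allowed loops and a symmetric relation of incompatibility between them. A
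\emph{cover} $C$ of $E$ is a pairing made of allowed loops. Let $|C|$ be the
number of its loops, and let $\Gamma_C$ be the graph that joins the
incompatible ones. For $s=\pm1$ define $f(E)=\sum_Cs^{|C|}$, where the sum is
restricted to covers for which $\Gamma_C$ has no edges.

This restriction equals $\sum_F(-1)^{|F|}$, summed over all sets $F$ of edges
of $\Gamma_C$. Grouping the loops into the connected components of $F$ shows
that the cumulant of $f$ is obtained by keeping only the connected spanning
sets $F$. Whitney's theorem \cite{WHITNEY} evaluates this sum. Order the edges
of a graph $\Gamma$, and call a circuit with its first edge removed a broken
circuit. Then the sum of $(-1)^{|F|}$ over the connected spanning sets equals
$(-1)^{k-1}b(\Gamma)$, where $k$ is the number of vertices and $b(\Gamma)$ is
the number of spanning trees containing no broken circuit. Consequently,
\begin{equation}\label{mayer}
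\mbox{the cumulant of $f$ is}\quad\sum_Cs^{|C|}(-1)^{|C|-1}b(\Gamma_C).
\end{equation}

For $f=m$ we have $s=1$. The allowed loops are those without internal
overlaps, which we call \emph{simple}, and two loops are incompatible when
they contain overlapping segments. Thus
\begin{equation}\label{first}
|\kappa(E)|\le\sum_{C\ \mathrm{simple}}b(\Gamma_C).
\end{equation}

\subsection{Comparison with free spin waves.}

To evaluate the right-hand side of \eqref{first} we turn to fermions. An
\emph{orientation} $o$ of $E$ marks one leg of every event as its entrance and
the other as its exit. For a fixed $o$, put $A_{ef}=1$ if the exit of $e$ and
the entrance of $f$ form a segment, and $A_{ef}=0$ otherwise. Such a segment
is travelled from $e$ to $f$. It runs forward in time if the exit is a
creation leg, and backward otherwise. We compute the cumulant of the set
function $B\mapsto\det(-A_B)$ in two ways, where $A_B$ is the principal
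submatrix on $B\subseteq E$.

The non-zero terms of the determinant correspond to the pairings of $B$ whose
loops can be travelled according to $o$. Each contributes a factor $-1$ per
loop. The cumulant is therefore $-L_o(E)$, where $L_o(E)$ counts such pairings
with one loop. A loop can be travelled in exactly two directions, so
\begin{equation}\label{two}
\sum_oL_o(E)=2L(E).
\end{equation}

For the second computation, say that two segments \emph{collide} if they
overlap and run in the same time direction. Sort the rows and columns of $A_B$
by the site and the time direction of their segments. The matrix becomes block
diagonal. If some block is not square, there are no non-zero terms. A square
block is, up to transposition, the matrix with entries $\theta(t_j^--t_i^+)$,
where $t_i^+$ and $t_j^-$ are the ordered creation and annihilation times in
that block. There are two cases.

(i) If $t_1^+<t_1^-<t_2^+<t_2^-<\cdots$, the block is triangular. It has
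exactly one non-zero term, and this term has no collisions.

(ii) Otherwise every non-zero term has a collision, and the determinant of the
block vanishes. Indeed, either two legs of the same kind are adjacent in time,
which gives two equal rows or columns, or the earliest leg is an annihilation
leg, which gives a zero row or column.

Hence $\det(-A_B)$ is the sum of $(-1)^{|C|}$ over the pairings that agree
with $o$ and have no collisions. Equation \eqref{mayer} with $s=-1$ now yields
\begin{equation}\label{fermi}
L_o(E)=\sum_Cb(\Gamma_C^o).
\end{equation}
Here $C$ runs over the covers by loops that agree with $o$ and have no
internal collisions, and $\Gamma_C^o$ joins the loops that collide. All terms
are non-negative. We sum over $o$ and keep only the covers by simple loops.
For a given cover, a choice of $o$ is a choice of direction for each loop, so
\begin{equation}\label{sumo}
2L(E)\ge\sum_{C\ \mathrm{simple}}\ \sum_{\mathrm{directions}}b(\Gamma_C^o).
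\end{equation}

It remains to compare collisions with overlaps. The graph $\Gamma_C^o$ is a
subgraph of $\Gamma_C$, and we give it the induced order of edges. Take a
spanning tree of $\Gamma_C$ with no broken circuit. For each of its edges,
select one pair of overlapping segments. Direct one loop in either of the two
ways. Then proceed along the tree, directing each new loop so that the
selected pair runs in the same time direction.

For both resulting choices the tree lies in $\Gamma_C^o$. It has no broken
circuit there, because every circuit of $\Gamma_C^o$ is a circuit of
$\Gamma_C$. The inner sum in \eqref{sumo} is thus at least $2b(\Gamma_C)$.
Together with \eqref{first} this proves
\begin{equation}\label{key}
|\kappa(E)|\le L(E)
\end{equation}
for every finite set of events at distinct times. Each spin cumulant is
bounded by its spin-wave counterpart, with no loss of a constant.

\subsection{Radius of convergence and bounds on all orders.}

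Let $G$ be the integral operator on $L^2([0,T];\mathbb{C}^{2N})$ whose kernel
is 1 when its two arguments are legs forming a segment, and 0 otherwise. The
matrix $M(t)$ acts on the same space by multiplication. A loop with $n$ events
has $n$ starting events and two directions. Therefore \eqref{cum} and
\eqref{key} give
\begin{equation}\label{trace}
|c_n|\le\frac1{2n}\mathrm{Tr}\,(GM)^n .
\end{equation}
We write $\Phi(z)=\sum_{n\ge2}z^n\,\mathrm{Tr}\,(GM)^n/2n$ for this majorant
series.

The traces depend only on $M(t)dt$ and on the order of the times. In estimates
we may therefore use $\int_0^t\|M\|$ as the time variable. The interval then
has length $\tau$, and $\|M\|\le1$. On each site the two non-zero blocks of
$G$ are the Volterra operator $(Sf)(t)=\int_0^tf$ and its adjoint. The
equation $S^\dagger Sf=\lambda^2f$ reads $\lambda^2f''=-f$ with
$f'(0)=f(\tau)=0$. So the singular values of $G$ are
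\begin{equation}\label{sing}
\lambda_j=\frac{q}{2j+1},\qquad q=\frac{2\tau}{\pi},\qquad j=0,1,\dots,
\end{equation}
each with multiplicity $2N$. H\"older's inequality for Schatten norms gives
$\mathrm{Tr}\,(GM)^n\le2N\sum_j\lambda_j^n$ for $n\ge2$. In particular, $\Phi$
converges for $|z|q<1$.

The non-diagonal factor is controlled in the same way. Let $Y$ be the set of
spins in which $y$ differs from $x=0$. If $|Y|$ is odd, then $W_{y0}=0$.
Otherwise we write $U_{y0}=\langle0|\prod_{u\in Y}\sigma_u^-\,U_I|0\rangle$
and regard the extra operators as $|Y|/2$ auxiliary events after the time $T$.
In the cumulant expansion of $U_{y0}$, the blocks without auxiliary events sum
to the factor $U_{00}$.

By \eqref{key}, the remaining factor $W_{y0}$ is majorised by the sum over the
pairings in which every loop contains an auxiliary event. Removing these
events leaves open lines that join the sites of $Y$ in pairs. The lines from
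$u$ to $v$ have the generating function
\begin{equation}\label{w}
w_{uv}(z)=\sum_{n\ge1}z^n\langle f_u,M(GM)^{n-1}f_v\rangle,
\end{equation}
where $f_u$ equals 1 on the creation legs of site $u$ and 0 elsewhere. This
series also converges for $|z|q<1$. Thus the Taylor coefficients of $W_{y0}$
are bounded in modulus by those of $\sum\prod w_{uv}$, where the sum runs over
all divisions of $Y$ into pairs $\{u,v\}$.

Both majorants satisfy equations that are local in time. Let $w(t)$ and
$\Phi(t)$ include only the events in $[0,t]$, and single out the latest event.
On a line it is the only event, the first one, the last one or an interior
one. Any of its legs that is joined to another event must be an annihilation
leg. On a loop both legs are annihilation legs, and the rest of the loop is a
line. Hence
\begin{eqnarray}
\dot w=z\left(M^{++}+M^{+-}w+wM^{-+}+wM^{--}w\right),\label{ric}\\
\dot\Phi=\frac z2\,\mathrm{Tr}\left(M^{--}w\right),\qquad w(0)=0,\quad\Phi(0)=0.\label{phi}
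\end{eqnarray}
Take $0\le z<1/q$. The bracket in \eqref{ric} is $M$ multiplied by the row
$(I,w)$ on the left and by its transpose on the right. So
$\|\dot w\|\le z\|M\|(1+\|w\|^2)$, and by comparison
$\|w(t)\|\le\tan(z\int_0^t\|M\|)$. Using
$\mathrm{Tr}(M^{--}w)\le N\|M\|\|w\|$ in \eqref{phi} gives
$\Phi\le-(N/2)\ln\cos(z\tau)$.

We have shown that, for every basis state $x$ and every $n\ge2$,
\begin{equation}\label{coef}
|c_n(x)|\le\frac Nn\left(\frac{2\tau}{\pi}\right)^n\sum_{j\ge0}\frac1{(2j+1)^n}.
\end{equation}
Both factors in \eqref{sp} have convergent expansions whenever
$|z|\tau<\pi/2$, and in this disc
\begin{equation}\label{main}
\sum_{n\ge2}|c_n(x)||z|^n\le-\frac N2\ln\cos(|z|\tau),\qquad
|U_{xx}|\ge\cos^{N/2}(|z|\tau).
\end{equation}
Equations \eqref{coef} and \eqref{main} are our main result. They hold for any
number of spins, any graph, any longitudinal fields and any complex
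time-dependent couplings.

The result is optimal. Let $N$ be even, divide the spins into pairs, couple
each pair by $J(\sigma_u^+\sigma_v^-+\mathrm{h.c.})$, and let $x$ have one up
spin in each pair. Then $U_{xx}=\cos^{N/2}(z\tau)$, which vanishes at
$z\tau=\pi/2$ and saturates \eqref{main} for real $z$. The product formula
$\cos(z\tau)=\prod_j(1-z^2\lambda_j^2)$ shows that \eqref{coef} is an equality
for every even $n$.

When all four couplings on a bond are present, a second consequence of
\eqref{trace} can be stronger. Let
$g_{uv}=\int_0^T\max_{\alpha\beta}|J_{uv}^{\alpha\beta}|\,dt$, which is the
integrated operator norm of the bond term. Replace each $M_{uv}^{\alpha\beta}$
by this maximum. For two legs on one site at given distinct times, exactly one
choice of signs forms a segment. The time integrals then factorise, and
\begin{equation}\label{gbound}
|c_n(x)|\le\frac1{2n}\mathrm{Tr}\,g^n .
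\end{equation}
So the expansions also converge for $|z|\,\|g\|<1$.

This constant is optimal as well. For $V=N^{-1}\sum_{u<v}\sigma_u^x\sigma_v^x$
and $T=1$ we have $\|g\|<1$, and $U_{00}$ at $z=i\beta$ is the normalised
Curie--Weiss partition function. The limit of $N^{-1}\ln U_{00}$ is zero for
$0\le\beta\le1$ and positive for $\beta>1$ \cite{ELLIS}. Suppose that a disc
of radius greater than 1 were free of zeros for all $N$. The functions
$N^{-1}\ln U_{00}$ vanish at $z=0$ and have real part at most $|z|/2$, so they
would form a normal family there. Their limit would be analytic, which is a
contradiction.

\subsection{Ising interaction in the diagonal part.}

We now allow $D\ne0$ and keep it to all orders. For a set of events $B$, let
$n_u^B(t)$ be the number of creation legs minus the number of annihilation
legs on site $u$ before the time $t$. In the Dyson series \eqref{cum}, $m(E)$
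is now multiplied by $e^{-i\Theta(E)}$, where
$\Theta(E)=\int dt\sum_{u<v}D_{uv}n_u^En_v^E$.

We expand $m(E)$ in the same cumulants as before. Since $n_u^E$ is additive
over the blocks, $U_{00}$ becomes the partition function of a gas of blocks,
\begin{equation}\label{gas}
U_{00}=\sum_{k\ge0}\frac1{k!}\int d\mu(B_1)\cdots d\mu(B_k)
\prod_{i<j}\big(1+\zeta(B_i,B_j)\big).
\end{equation}
On blocks of $n$ events the measure is
$d\mu=z^n\kappa(B)e^{-i\Theta(B)}d\nu^n/n!$, and
\begin{equation}\label{zeta}
1+\zeta(B,B')=\exp\Big[-i\int dt\sum_{u,v}D_{uv}n_u^Bn_v^{B'}\Big].
\end{equation}
By \eqref{key}, only blocks with $L(B)>0$ contribute. For such a block,
$n_u^B(t)$ is the number of segments covering the point $(u,t)$ in any of its
pairings. Hence $n_u^B\ge0$ and $\sum_un_u^B(t)\le|B|$.

We apply Theorem 1 of Ueltschi \cite{UEL}. It states that \eqref{gas} is the
exponential of an absolutely convergent series, and so is non-zero, provided
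that $|1+\zeta|\le1$ and that some function $a\ge0$ satisfies
\begin{equation}\label{kp}
\fl\int d|\mu|(B')\,|\zeta(B,B')|\,e^{a(B')}\le a(B)\quad\mbox{for all $B$},
\qquad\int d|\mu|\,e^{a}<\infty .
\end{equation}
The condition on $|1+\zeta|$ holds because $D$ is real. Put
\begin{equation}\label{delta}
\fl d(t)=\max_u\sum_v|D_{uv}(t)|,\qquad\bar d=\int_0^Td(t)dt,\qquad
\delta=\sup_t\max_{u,\alpha}\frac{\sum_{v,\beta}(M_{uv}^{\alpha\beta})^2}{\|M\|^2}\le1,
\end{equation}
where the supremum is over the times with $M\ne0$. For a number $\rho>0$,
choose $a(B)=\rho\int dt\,d(t)\sum_un_u^B(t)$. Then $a(B)\le\rho\bar d|B|$. We
also have $|\zeta|\le\int dt\sum_{u,v}|D_{uv}|n_u^Bn_v^{B'}$. The first
inequality in \eqref{kp} therefore follows if, for all $v$ and $t$,
\begin{equation}\label{dens}
R_v(t)\equiv\int d|\mu|(B)\,n_v^B(t)\,e^{a(B)}\le\rho .
\end{equation}

Let $r=|z|e^{\rho\bar d}$ and suppose that $rq\le p<1$. The second integral in
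\eqref{kp} is then at most $\Phi(r)<\infty$. By \eqref{key}, $R_v(t)$ is
bounded by a sum over loops with a marked segment through $(v,t)$. Cutting
this segment gives
\begin{equation}\label{marked}
R_v(t)\le\sum_{n\ge2}r^n\langle Mf_-,(GM)^{n-2}G\,Mf_+\rangle .
\end{equation}
Here $f_+$ is the indicator of the creation legs on $v$ before $t$, and $f_-$
is that of the annihilation legs on $v$ after $t$. If $t$ corresponds to $t'$
in the rescaled time, then $\|Mf_+\|^2\le\delta t'$ and
$\|Mf_-\|^2\le\delta(\tau-t')$. The product of the two norms is at most
$\delta\tau/2=\pi\delta q/4$. Since $\|G\|=q$, we obtain
\begin{equation}\label{rho}
R_v(t)\le\frac{\pi\delta}4\,\frac{p^2}{1-p}.
\end{equation}

Now define $\eta=(\pi\delta\bar d/4)^{1/2}>0$, take $p=1/(1+\eta)$, and let
$\rho$ be the right-hand side of \eqref{rho}. Then
$\rho\bar d=\eta/(1+\eta)\le\ln(1+\eta)$, so the assumption $rq\le p$ holds if
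$|z|q\le(1+\eta)^{-2}$. Thus all $U_{xx}$ are non-zero for
\begin{equation}\label{xxz}
|z|\tau\le\frac{\pi}{2(1+\eta)^2},
\end{equation}
and both series \eqref{series} converge in this disc. For uniform XY couplings
on a $\Delta$-regular graph, $\delta=1/\Delta$. If $\bar d$ stays bounded, the
right-hand side of \eqref{xxz} is $\pi/2-O(\Delta^{-1/2})$.

\subsection{Scheme of calculation of the diagonal elements.}

The constant $\pi/2$ is also a computational threshold. Let $H_0=0$ and $z=1$.
Let the evolution be a sequence of pulses $e^{-i\pi V_j}$ with rational
couplings, all on one graph of bounded degree. We ask for $U_{xx}$ to relative
error $\varepsilon$, given that $\tau\le\tau_0$ for a fixed $\tau_0$.

Suppose that $\tau_0<\pi/2$. By \eqref{coef}, truncating $\ln U_{xx}$ after
order $k$ leaves an error of at most $Nq^{k+1}/(1-q)$. So
$k=O(\ln(N/\varepsilon))$ is enough. The coefficients are found by the usual
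linked-cluster method \cite{WA,PR}. By \eqref{key}, $\kappa(E)=0$ unless the
bonds used by $E$ form a connected graph. Therefore
\begin{equation}\label{linked}
c_n=\sum_F\sum_{F'\subseteq F}(-1)^{|F|-|F'|}c_n[F'],
\end{equation}
where $F$ runs over the connected sets of at most $n$ bonds, and $c_n[F']$ is
the coefficient for the system with only the bonds $F'$.

For $n\le k$ there are $Ne^{O(k)}$ such sets, and they can be listed in
comparable time. Each involves at most $k+1$ spins, so $c_n[F']$ follows from
truncated power series of matrices of size $2^{k+1}$. This is a deterministic
algorithm whose running time is polynomial in the input size and
$1/\varepsilon$.

Suppose instead that $\tau_0>\pi/2$. Approximating $(\mathrm{per}X)^2$ within
a constant factor is \#P-hard for integer matrices $X$ \cite{AA}. We may
assume that $X$ has at most three non-zero entries in each row and column. To
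see this, view the permanent as a sum over the perfect matchings of a weighted
bipartite graph. Replace a vertex of higher degree by two vertices that share
out its edges, and join both to a new middle vertex with unit weights. This
preserves the sum, and can be repeated until all degrees are at most three.

For such an $n\times n$ matrix, take spins $a_1,\dots,a_n$ up and
$b_1,\dots,b_n$ down as the state $x$. Apply first $e^{-i\gamma V_1}$ and then
$e^{-i\pi V_2/2}$, where
\begin{equation}\label{hard}
\fl V_1=\sum_{i,j}X_{ij}\big(\sigma_{b_j}^+\sigma_{a_i}^-+\mathrm{h.c.}\big),\qquad
V_2=\sum_i\big(\sigma_{b_i}^+\sigma_{a_i}^-+\mathrm{h.c.}\big).
\end{equation}
The graph has degree at most four. If $\bar x$ denotes the fully reversed
state, then $\langle x|e^{-i\pi V_2/2}=(-i)^n\langle\bar x|$. Moreover,
$\langle\bar x|V_1^k|x\rangle$ vanishes for $k<n$ and equals
$n!\,\mathrm{per}X$ for $k=n$. Hence
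\begin{equation}\label{per}
U_{xx}=(-\gamma)^n(\mathrm{per}X+R),\qquad
|R|\le\gamma\|V_1\|^{n+1}e^{\gamma\|V_1\|}.
\end{equation}

Since $\|V_1\|\le2\sum_{ij}|X_{ij}|$, we can choose $\gamma/\pi$ rational,
with polynomially many digits, so that $|R|\le1/10$ and $\tau\le\tau_0$. The
permanent is an integer. An estimate of $U_{xx}$ with relative error $1/10$
therefore decides whether it vanishes, and otherwise gives its modulus within
a constant factor. So the problem is \#P-hard for every $\tau_0>\pi/2$,
already for two Hermitian XY pulses.

\subsection{Comparison with other expansions.}

The standard convergence criterion for the Magnus series is
$\int\|H\|dt<\pi$ \cite{MAGNUS}. It involves the $2^N\times2^N$ Hamiltonian,
whereas \eqref{main} involves only the matrix $M$. Similarly, the
Mandelstam--Tamm bound \cite{MT} involves the energy uncertainty, which
typically grows as $\sqrt N$. Inequality \eqref{main} is a speed limit with
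the same constant $\pi/2$ that does not deteriorate with $N$.

The closest results come from cluster expansions. For two-spin terms of norm
at most one on a graph of maximum degree $\Delta$, Wild and Alhambra \cite{WA}
proved convergence up to a time of order $\Delta^{-2}$. The criterion of Mann
and Minko for circuits \cite{MM}, applied to a Trotter product, gives
$t<1/(e^3\Delta)$. Huang, Wang and Wu \cite{HWW} recently treated long-range
and time-dependent couplings. They obtain analyticity of the logarithm of the
return probability for $t<1/(16e\Delta)$, and a randomised algorithm in a
smaller range that needs no bound on the degree.

These works allow general local terms and product states, which we do not. For
the Hamiltonians \eqref{ham} with $D=0$, however, \eqref{gbound} gives
$t<1/\Delta$, and for the XY model \eqref{main} gives $t<\pi/(2\Delta)$. The
gains over \cite{MM} are the factors $e^3\approx20$ and
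$\pi e^3/2\approx31.6$, and neither constant can be improved in its class. The
gain is larger still when the spectral radius of the graph is below $\Delta$.
A constant gap between the tractable and the hard times was left in
\cite{WA,MM}, and Section 3.5 closes it for XY pulses.

Several ingredients of our derivation are classical. World-line expansions of
quantum spins go back to Ginibre \cite{GIN}. That negative activities are the
worst case for a hard-core gas is explained by Scott and Sokal \cite{SS}, and
the reading of a determinant as such a gas of cycles belongs to the theory of
heaps \cite{VIENNOT}. Related zero-free regions for classical sums were found
by Barvinok for diagonally dominant permanents \cite{BAR}, and by Patel, Regts
and Stam for the Ising model, with a constant that is optimal at large degree
\cite{PRS}. Permanents were identified in short-time spin amplitudes in
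\cite{PERO,PARK}. The step that we have not found in the literature is the
inequality \eqref{key}, together with the optimal bounds that follow from it.

\section{Examples.}

\subsection{Driven three-level system.}

The first example of \cite{SP} has the Hamiltonian
$\Omega_1e^{i\omega_1t}|3\rangle\langle2|+\Omega_2e^{i\omega_2t}|3\rangle\langle1|+\mathrm{h.c.}$
This is the sector with one up spin of \eqref{ham} with $N=3$, and
$\tau=T(\Omega_1^2+\Omega_2^2)^{1/2}$ for any detunings. For the ratio
$\Omega_2=0.7\Omega_1$ used there, the expansion converges for all steps with
$\Omega_1T\le1.28$. The step $\Omega_1T=0.1$ chosen in \cite{SP} is well
inside this range. At zero detunings $U_{33}=\cos(z\tau)$, so the radius is
exact.

\subsection{Partition function of an XY ring.}

Let $V=A\sum_u(\sigma_u^+\sigma_{u+1}^-+\mathrm{h.c.})$, $A>0$, on a ring with
an even number $N\ge4$ of spins. With $T=\beta$ and $z=-i$ we have
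$U_I=e^{-\beta V}$ and $\tau=2A\beta$. The approximation of order $k$ to
$Z=\mathrm{Tr}\,e^{-\beta V}$ is
\begin{equation}\label{zk}
Z_k=\sum_x\exp\Big[\sum_{n=2}^k(-i)^nc_n(x)\Big],
\end{equation}
and $Z_2$ is the expression used in \cite{SP}. All the terms of $Z$ and $Z_k$
are positive. So $|\ln Z_k-\ln Z|$ is at most the largest truncation error of
a single exponent. The odd coefficients vanish, because every loop on a
bipartite graph has an even number of events. Summing \eqref{coef} over even
$n>k$ shows that $N^{-1}|\ln Z_k-\ln Z|$ tends to zero geometrically, uniformly
in $N$, for $A\beta<\pi/4$. In particular,
\begin{equation}\label{z2}
\frac1N|\ln Z_2-\ln Z|\le-\frac12\ln\cos(2A\beta)-(A\beta)^2 .
\end{equation}

For the ten-site ring of \cite{SP} the radius $\pi/4$ is exact. Indeed, if
$N/2$ is odd, the Jordan--Wigner transformation \cite{LSM} maps the N\'eel
state to periodic free fermions filling one sublattice. Its diagonal element
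is
\begin{equation}\label{neel}
U_{xx}=\prod_{j=0}^{N/2-1}\cos\Big(z\tau\cos\frac{2\pi j}N\Big),
\end{equation}
and the factor with $j=0$ vanishes at $z\tau=\pi/2$.

\subsection{Quench in the XXZ model.}

Finally, let every bond of a $\Delta$-regular graph carry the term
$J(\sigma_u^+\sigma_v^-+\mathrm{h.c.})+Dn_un_v$ with $J>0$, and start from any
basis state. For $D=0$, \eqref{main} bounds $N^{-1}\ln U_{xx}$ uniformly on
every closed disc of complex times inside $|t|<\pi/(2\Delta J)$. By Vitali's
theorem, any thermodynamic limit of this function is analytic there. No
dynamical phase transition can therefore occur before $t=\pi/(2\Delta J)$. By
\eqref{neel}, zeros do occur at this time for $\Delta=2$.

For $D\ne0$ we have $\eta^2=\pi|D|t/4$. According to \eqref{xxz}, the return
amplitude is non-zero and the expansion converges as long as
\begin{equation}\label{quench}
\Delta Jt\left(1+\frac12\sqrt{\pi|D|t}\right)^2\le\frac\pi2 .
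\end{equation}
On the cubic lattice the guaranteed range is $Jt<\pi/12\approx0.26$ for the XY
model, and it includes $Jt\le1/8$ at the Heisenberg point $D=2J$. The earlier
bound $1/(6e^3)$ is below $0.01$.

\section{Conclusions.}

We have turned the formal projection operator expansion into a convergent one
with optimal bounds for spins coupled by pair flips. The central fact is that
every spin cumulant is dominated by the corresponding spin-wave cumulant. It
gives the size-independent radius $\pi/2$, bounds that are attained at all
even orders, and the speed limit $|U_{xx}|\ge\cos^{N/2}\tau$. For XY pulses on
graphs of bounded degree, the expansion computes the diagonal elements
efficiently up to the point where the problem becomes \#P-hard.

The derivation requires that every non-diagonal term flip exactly two spins,
so transverse drives and terms acting on more spins are not covered. We do not
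claim that \eqref{xxz} is optimal at finite coordination number. Our bounds
also depend only on the moduli of the couplings, and it would be interesting
to exploit the cancellations present in frustrated or disordered systems.

\end{document}
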